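\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Restricted Isometry Conditions for Compressive Sensing with Partially Known Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study modified-CS, the method of Vaswani and Lu that reconstructs a sparse signal by minimizing the $\ell_1$ norm outside a support estimate $T$. We determine how large a restricted isometry constant $\delta_r$ it tolerates, at every order $r\ge2$. Suppose that $T$ has $k$ elements and misses $u$ elements of the support. We give an explicit quantity $R(\delta)$, linear in $k$ and $u$, such that $\delta_r\le\delta$ guarantees exact reconstruction whenever $r>R(\delta)$. The guarantee is false for $r\le R(\delta)-1/(12u)$, and when $\delta\le1/2$ it is false for all $r\le R(\delta)$. For example, $\delta_k<1-\sqrt{u/k}$ is sufficient when $k\ge4u$. At order $k+2u$, where earlier results give the constant $1/\sqrt2$, the true threshold tends to one as $u/k\to0$. The same conditions give stability under noise. For weighted $\ell_q$ minimization, $0<q\le1$, with arbitrary weights, we locate the threshold order in an interval of length $5/4$.
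\end{abstract}

\section{Introduction}

We consider the reconstruction of a sparse vector from linear measurements when an estimate $T$ of its support is available. Such an estimate may come from the structure of the signal or, in a time sequence, from the preceding frame. Vaswani and Lu \cite{VL} proposed to leave the entries on $T$ unpenalized and to minimize the $\ell_1$ norm of the rest. They called this modified-CS. Let $k$ be the size of $T$ and let $u$ be the number of support elements that it misses. In the image sequences that motivated their work, $u$ is at most about $2\%$ of $k$. Their main theorem gives restricted isometry conditions for exact reconstruction. Its simplest form is $\delta_{k+2u}<1/5$, for $u\le k$.

For compressive sensing (CS) without a support estimate, the best conditions on a single restricted isometry constant are known. All $s$-sparse vectors are recovered by $\ell_1$ minimization if $ts\ge2$ is an integer and
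\begin{equation}
\delta_{ts}<\sqrt{(t-1)/t}\quad(t\ge4/3),\qquad\quad \delta_{ts}<t/(4-t)\quad(t<4/3).
\label{cs}
\end{equation}
The first bound is due to Cai and Zhang \cite{CZ14} and the second to Zhang and Li \cite{ZL18}. Neither can be improved uniformly in $s$. Both were recently extended to the LASSO \cite{RYZ}.

For modified-CS, Jacques \cite{J} raised the constant $1/5$ to $\sqrt2-1$ and treated noise. Friedlander et al.\ \cite{FMSY} allowed a nonzero weight on $T$. Chen, Li and Wu \cite{CLW} applied the method of \cite{CZ14} to the weighted problem, and Ge, Chen and Ng \cite{GCN20,GCN21,GCN24} treated $\ell_q$ penalties and low orders. Another route is to project out the columns indexed by $T$, as in Bandeira, Scheinberg and Vicente \cite{BSV}, and then to apply (\ref{cs}). At order $k+2u$, neither this route nor \cite{CLW} allows a constant above $1/\sqrt2$, however small $u/k$ is.

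Our goal is {\em the true threshold, as a function of $k$, $u$ and the order}. The projection argument spends one unit of the order on each element of $T$. We show that $2\delta/(1+\delta)$ units are enough, and that this cannot be reduced. As a result, the admissible constants at the orders $k$, $k+u$ and $k+2u$ are all $1-\sqrt{u/k}+O(u/k)$. We also extend the result to noisy measurements and to arbitrary weights.

The rest of this section fixes the notation and the problem. Sec.~\ref{sec:modcs} recalls modified-CS. Sec.~\ref{sec:exact} contains the exact reconstruction result, its converse and the main lemmas. Sec.~\ref{sec:compare} compares it with earlier conditions and treats noise. Weighted problems are in Sec.~\ref{sec:ext}, and Sec.~\ref{sec:concl} concludes. The remaining proofs are in the Appendix.

\subsection{Notation}

All vectors and matrices are real. We write $[1,n]=\{1,\dots,n\}$, and $S^c$ for the complement of $S$ in $[1,n]$. The vector $h_S\in\re^n$ equals $h$ on $S$ and is zero elsewhere. The $i$th coordinate vector is $\one_i$, and $t_+=\max\{t,0\}$. A vector $z$ is $r$-sparse if its number of nonzero entries, $\|z\|_0$, is at most $r$.

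The restricted isometry constant $\delta_r$ of a matrix $A$ \cite{CT} is the least number such that
\[
(1-\delta_r)\|z\|_2^2\le\|Az\|_2^2\le(1+\delta_r)\|z\|_2^2\quad\text{for all $r$-sparse }z.
\]
To a number $\delta\in(0,1)$ we associate
\begin{equation}
c:=\frac{2\delta}{1+\delta},\qquad
\phi:=\begin{cases}4\delta/(1+\delta),&\delta\le1/2,\\ 1/(1-\delta^2),&\delta\ge1/2.\end{cases}
\label{cphi}
\end{equation}
Then $0<c<1$. Since $4\delta(1-\delta)\le1$, we also have $2c\le\phi\le1/(1-\delta^2)$.

\subsection{Problem Definition}

We observe $y=Ax$, where $A$ is $m\times n$ and $x$ has support $N$. We are also given $T\subseteq[1,n]$. As in \cite{VL}, let $\Delta=N\setminus T$ and $\Delta_e=T\setminus N$, and put
\[
s=|N|,\qquad k=|T|,\qquad u=|\Delta|,\qquad e=|\Delta_e|.
\]
Throughout, $k\ge1$, $u\ge1$, and $r\ge2$ is an integer. We ask for which pairs $(r,\delta)$ the bound $\delta_r\le\delta$ guarantees exact reconstruction of $x$. The answer is expressed through
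\begin{equation}
R(\delta):=ck+\phi u.
\label{R}
\end{equation}

\section{Modified-CS}
\label{sec:modcs}

The combinatorial problem considered in \cite{VL} is
\begin{equation}
\min_\beta\|\beta_{T^c}\|_0\quad\text{subject to}\quad A\beta=y,
\label{l0}
\end{equation}
and modified-CS is its convex relaxation
\begin{equation}
\min_\beta\|\beta_{T^c}\|_1\quad\text{subject to}\quad A\beta=y.
\label{l1}
\end{equation}
We use the standard null space criterion (see, e.g., \cite{BSV}). For every $h$, the triangle inequality gives
\[
\|(x+h)_{T^c}\|_1\ge\|x_{T^c}\|_1-\|h_\Delta\|_1+\|h_{(T\cup\Delta)^c}\|_1.
\]
Hence (\ref{l1}) has the unique solution $x$ provided that
\begin{equation}
\|h_\Delta\|_1<\|h_{(T\cup\Delta)^c}\|_1\quad\text{for all nonzero }h\in\ker A.
\label{nsp}
\end{equation}

\section{Exact Reconstruction Result}
\label{sec:exact}

We begin with the $\ell_0$ problem, which serves as a benchmark. We then state the result for modified-CS and its converse, outline the proofs, and prove the lemmas on which they rest.

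\subsection{Exact Reconstruction Result: the $\ell_0$ problem}

The following is a form of the comparison between orders in \cite[Lemma 5.1]{CZ14}. It is not new, but we include a short proof in the Appendix.

\begin{proposition}
\label{prop}
If $\delta_r\le\delta$, then every $t$-sparse vector $z$ satisfies
\begin{equation}
\|Az\|_2^2\ge(1+\delta)\bigl(1-c\max\{1,t/r\}\bigr)\|z\|_2^2.
\label{lower}
\end{equation}
If in addition $r>ck+2cu$, then (\ref{l0}) has the unique solution $x$.
\end{proposition}

\subsection{Exact Reconstruction Result: modified-CS}

Passing from $\ell_0$ to $\ell_1$ changes only the coefficient of $u$, and changes nothing when $\delta\le1/2$.

\begin{theorem}[Exact Reconstruction]
\label{main}
Let $0<\delta<1$. If $\delta_r\le\delta$ and
\begin{equation}
r>R(\delta)=\begin{cases}
\dfrac{2\delta}{1+\delta}\,(k+2u),&\delta\le1/2,\\[2ex]
\dfrac{2\delta}{1+\delta}\,k+\dfrac{u}{1-\delta^2},&\delta\ge1/2,
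\end{cases}
\label{cond}
\end{equation}
then (\ref{l1}) has the unique solution $x$.
\end{theorem}

\begin{theorem}[Sharpness]
\label{sharp}
Let $0<\delta<1$ and $a_*=\max\{1,\delta/(1-\delta)\}$. Let $l$ be an integer nearest to $ua_*$, and put $\eta=(1-c)(l-ua_*)^2/u$. Suppose that
\[
r\le R(\delta)-\eta\qquad\text{and}\qquad n\ge k+u+l.
\]
Then for any $T$ and $N$ with $|T|=k$ and $|N\setminus T|=u$, there are an $(n-1)\times n$ matrix with $\delta_r\le\delta$ and a vector $x$ with support $N$ that is not the unique solution of (\ref{l1}). Always $\eta\le1/(12u)$. Moreover $\eta=0$ whenever $ua_*$ is an integer, and in particular whenever $\delta\le1/2$.
\end{theorem}

To compare these statements with the usual ones, we solve $R(\delta)=r$ for $\delta$. The solution is
\begin{equation}
\delta^*_r=\begin{cases}
\dfrac{r}{2(k+2u)-r},&r\le\frac23(k+2u),\\[2ex]
\dfrac{r-u}{k+\sqrt{(r-k-u)^2+u(r-u)}},&r\ge\frac23(k+2u).
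\end{cases}
\label{star}
\end{equation}

\begin{corollary}[Exact Reconstruction]
\label{cor}
Problem (\ref{l1}) has the unique solution $x$ if $\delta_r<\delta^*_r$ for some $r\ge2$. In particular, each of the following is sufficient:
\begin{align}
\delta_k&<1-\sqrt{u/k}&&(k\ge4u),\label{ck}\\
\delta_{k+u}&<\frac1{1+\sqrt{u/k}}&&(k\ge u),\label{cku}\\
\delta_{k+2u}&<\frac{\sqrt{k+2u}+\sqrt u}{\sqrt{k+2u}+2\sqrt u}.\label{ck2u}
\end{align}
Conversely, for all $k,u,r$, reconstruction can fail with
\begin{equation}
\delta_r\le\delta^*_r+\frac1{6u(k+3u)}.
\label{gap}
\end{equation}
It can fail with $\delta_r=\delta_r^*$ if $r\le\frac23(k+2u)$, and also in the cases (\ref{ck}) and (\ref{cku}) if $ku$ is a perfect square.
\end{corollary}

For $u\le k$, the right side of (\ref{ck2u}) is at least $\sqrt3-1$, with equality at $u=k$. So the constant $1/5$ of \cite[Corollary 1]{VL} can be replaced by $\sqrt3-1$. Letting $k=u\to\infty$ in (\ref{gap}) shows that no larger absolute constant is valid there.

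\subsection{Proof of Theorems \ref{main} and \ref{sharp}: Main Lemmas and Outline}

Define the quadratic form
\[
Q(z):=\|z\|_2^2-\frac{\|Az\|_2^2}{1+\delta}.
\]
The condition $\delta_r\le\delta$ says exactly that
\begin{equation}
0\le Q(z)\le c\|z\|_2^2\quad\text{for all $r$-sparse }z.
\label{Q}
\end{equation}
On other vectors $Q$ may be negative. The first lemma extends the upper bound in (\ref{Q}) to ``fractional supports'', in which index $j$ uses only $\xi_j$ units of the order.

\begin{lemma}
\label{frac}
Let $\delta_r\le\delta$ and $D=\operatorname{diag}(d_1,\dots,d_n)$. If $\xi\in[0,1]^n$ and $\sum_j\xi_j\le r$, then
\[
Q(D\xi)\le c\sum_j\xi_jd_j^2.
\]
\end{lemma}

The second lemma is the main step. It bounds a head $h_H$ in terms of a tail $h_V$, in the presence of a third block $h_K$ about which nothing is known. Each index of that block uses $c$ units of the order.

\begin{lemma}
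\label{key}
Let $\delta_r\le\delta$, and let $K,H,V$ partition $[1,n]$, with empty parts allowed. Let $h\in\re^n$, $\tau>0$ and $c<p\le1$, and put $\nu=c\|h_V\|_1/(2\tau)$. Assume that $c|h_j|\le2\tau$ for all $j\in V$, that
\begin{equation}
c|K|+p|H|+\nu\le r,
\label{budget}
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[(i)] $p=1$;
\item[(ii)] $p\le3c/2$, $K\ne\emptyset$ and $\nu\le r-1$.
\end{itemize}
Then, with $g=ch_K+(2p-c)h_H$,
\begin{equation}
(p-c)\|h_H\|_2^2\le\tau^2\nu+\frac{\langle Ah,Ag\rangle}{1+\delta}.
\label{keyineq}
\end{equation}
\end{lemma}

The case $K=\emptyset$, $p=1$ is essentially the inequality that Cai and Zhang \cite{CZ14} derive by writing the tail as an average of sparse vectors. Averaging over subsets of the head is used by Zhang and Li \cite{ZL18}. The main new point is the block $K$: when it is included with the fraction $c$, its norm cancels from the inequality.

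The third lemma supplies the counterexamples. Matrices of this kind were used for the same purpose in \cite{DG,CZ14}.

\begin{lemma}
\label{rankone}
Suppose that $h\in\re^n$ satisfies
\begin{equation}
r\le c\|h\|_2^2-\sum_j(h_j^2-1)_+.
\label{bad}
\end{equation}
Then $h\ne0$, and some $(n-1)\times n$ matrix $A$ has $Ah=0$ and $\delta_r\le\delta$.
\end{lemma}

{\em Outline.} For Theorem \ref{main}, we apply Lemma \ref{key} to a null vector $h$. We take $K=T$, and let $H$ consist of $\Delta$ and the large entries outside $T\cup\Delta$. The parameters are
\begin{equation}
p=\min\{1,3c/2\},\qquad b=\min\{r-1,\ r-ck-pu\},\qquad \kappa=\sqrt{\frac{c^2u}{4(p-c)b}}.
\label{params}
\end{equation}
Here $b$ is the part of the order left for the indices outside $T\cup\Delta$. The lemma gives $\|h_\Delta\|_1\le\kappa\|h_{(T\cup\Delta)^c}\|_1$, and (\ref{cond}) gives $\kappa<1$. For Theorem \ref{sharp}, we apply Lemma \ref{rankone} to a vector that is close to $a_*$ on $\Delta$ and equals one on $T$ and on $l$ further indices. The Appendix has the details.

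\subsection{Proofs of Lemmas \ref{frac}, \ref{key} and \ref{rankone}}

We use pipage rounding \cite{AS}, whose randomized form is the pivotal method of survey sampling \cite{DT}. Suppose that the coordinates of $\xi$ in a set $S$ lie in $[\alpha,1]$. Call such a coordinate {\em fractional} if it lies in $(\alpha,1)$. If $i,j\in S$ are distinct and both fractional, consider the segment of points $\xi+t(\one_i-\one_j)$ on which both coordinates stay in $[\alpha,1]$, and move $\xi$ to an endpoint. This preserves $\sum_{j\in S}\xi_j$ and reduces the number of fractional coordinates. Repeat until at most one is left in $S$. We call this {\em rounding $S$ in $[\alpha,1]$}. If a function is convex on each such segment, the endpoints can be chosen so that it never decreases.

\subsubsection{Proof of Lemma \ref{frac}}
Let $F(\xi)=Q(D\xi)-c\sum_j\xi_jd_j^2$. Its second derivatives along $\one_i-\one_j$ and along $\one_i$ are $2Q(d_i\one_i-d_j\one_j)$ and $2Q(d_i\one_i)$. Both are nonnegative by (\ref{Q}), because $r\ge2$. Round $[1,n]$ in $[0,1]$ without decreasing $F$. If a fractional coordinate remains, move it to $0$ or $1$, again without decreasing $F$. The result is a zero-one vector. It has at most $r$ ones, since $r$ is an integer. At such a vector $F\le0$ by (\ref{Q}). Hence $F\le0$ at the starting point. $\blacksquare$

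\subsubsection{Proof of Lemma \ref{key}}
Define $D=\operatorname{diag}(d_j)$, a point $\pi\in[0,1]^n$ and an affine map $v:\re^n\to\re^n$ as follows:
\[
\begin{array}{c|ccc}
 & d_j & \pi_j & v(\xi)_j\\ \hline
j\in K & h_j & c & 0\\
j\in H & h_j & p & d_j(\xi_j-c)\\
j\in V & \quad\tau\operatorname{sgn}(h_j)\quad & \quad c|h_j|/(2\tau)\quad & -d_j\xi_j
\end{array}
\]
By (\ref{budget}), $\sum_j\pi_j\le r$. Put
\[
G(\xi)=Q(D\xi)-Q(v(\xi))-c\sum_j\xi_jd_j^2.
\]
The table gives $D\pi-v(\pi)=ch$ and $D\pi+v(\pi)=g$. Therefore
\[
Q(D\pi)-Q(v(\pi))=c\left(\langle h,g\rangle-\frac{\langle Ah,Ag\rangle}{1+\delta}\right).
\]
Also,
\[
\langle h,g\rangle=c\|h_K\|_2^2+(2p-c)\|h_H\|_2^2,\qquad
\sum_j\pi_jd_j^2=c\|h_K\|_2^2+p\|h_H\|_2^2+\tau^2\nu.
\]
The terms in $\|h_K\|_2^2$ cancel, and so (\ref{keyineq}) is equivalent to $G(\pi)\le0$.

Let $i,j$ both lie in $H$ or both lie in $V$. Along $\one_i-\one_j$, the vectors $D\xi$ and $v(\xi)$ have equal or opposite increments. The quadratic terms of $G$ then cancel, so $G$ is affine in this direction. Starting from $\pi$, round $H$ in $[c,1]$ and round $V$ in $[0,1]$, without decreasing $G$. Call the result $\xi$. It has the same sum as $\pi$ on each of the three blocks.

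We claim that $v(\xi)$ is $r$-sparse. This will finish the proof. Indeed, (\ref{Q}) then gives $Q(v(\xi))\ge0$, and Lemma \ref{frac} gives $G(\pi)\le G(\xi)\le0$.

In case (i), $v(\xi)$ has at most $|H|+\lceil\nu\rceil$ nonzero entries. This is at most $r$ by (\ref{budget}).

In case (ii), let $n_H$ and $n_V$ count the coordinates of $\xi$ equal to one in $H$ and in $V$, and let $n_0=|H|-n_H$. The vector $v(\xi)$ is supported on these $n_H+n_V$ coordinates together with the fractional ones. There is at most one fractional coordinate in $H$ and at most one in $V$. All coordinates in $K\cup H$ are at least $c$, so
\begin{equation}
n_H+n_V+c(|K|+n_0)\le r.
\label{count}
\end{equation}
Since $K\ne\emptyset$, it follows that $n_H+n_V\le r-1$. The claim thus holds unless both $H$ and $V$ contain a fractional coordinate. Suppose that they do, so that $n_0\ge1$. We must show that $n_H+n_V<r-1$.

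If $n_H=0$, this follows from $n_V<\nu\le r-1$. If $n_H\ge1$, then
\[
(1-c)n_H<\sum_{j\in H}(\xi_j-c)=(p-c)|H|\le\frac c2(n_H+n_0).
\]
Rearranging, and using $n_H+n_0\le2n_Hn_0$, we get
\[
2n_H<c(3n_H+n_0)\le2n_H\,c(1+n_0).
\]
Thus $c(|K|+n_0)\ge c(1+n_0)>1$, and (\ref{count}) gives $n_H+n_V<r-1$. $\blacksquare$

\subsubsection{Proof of Lemma \ref{rankone}}
Since $r>0$, (\ref{bad}) forces $h\ne0$. Let $A=\sqrt{1+\delta}\,U$, where the rows of $U$ form an orthonormal basis of $h^\perp$. Then $Q(z)=\langle z,h\rangle^2/\|h\|_2^2\ge0$. If $|S|\le r$, then
\[
\|h_S\|_2^2\le r+\sum_j(h_j^2-1)_+\le c\|h\|_2^2.
\]
By the Cauchy--Schwarz inequality, $Q(z)\le c\|z\|_2^2$ for every $z$ supported on $S$. So (\ref{Q}) holds. $\blacksquare$

\section{Comparison with Earlier Results}
\label{sec:compare}

Theorem \ref{sharp} limits every condition on a single $\delta_r$, including those of \cite{FMSY,GCN20,GCN21,GCN24} when they are specialized to modified-CS. None can exceed $\delta_r^*$ by more than the margin in (\ref{gap}). Here we compute the gain over the closest earlier conditions, and then show that noise requires no stronger hypothesis.

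\subsection{Comparing sufficient conditions}

The form of \cite[Theorem 1]{VL} that uses only isometry constants is
\[
2\delta_{2u}+\delta_{3u}+\delta_k+\delta_{k+u}^2+2\delta_{k+2u}^2<1,
\]
and the condition of \cite{J} is $\delta_{2u}^2+2\delta_{k+2u}<1$. Each forces $\delta_{k+2u}<1/\sqrt2$. The right side of (\ref{ck2u}) is larger than $1/\sqrt2$ for all $k,u\ge1$, so Corollary \ref{cor} contains both.

Next, let $\tilde A$ consist of the columns of $A$ outside $T$, projected onto the orthogonal complement of the columns in $T$. By \cite{BSV}, $\delta_t(\tilde A)\le\delta_{k+t}(A)$. Applying (\ref{cs}) to $\tilde A$ shows that $\delta_r\le\delta$ suffices if $r\ge k+2$ and
\begin{equation}
r>k+\phi u.
\label{proj}
\end{equation}
Theorem \ref{main} lowers the right side by $k(1-\delta)/(1+\delta)$.

With weight zero on $T$, the condition of \cite{CLW} reads $\delta_r<\sqrt{(r-s')/(r-s'+u+e)}$, where $r>s':=u+\max\{k-e,e\}$. Equivalently, $\delta_r\le\delta$ suffices if
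\begin{equation}
r>(k-2e)_++\frac{u+e}{1-\delta^2}.
\label{clw}
\end{equation}
We have $\phi\le1/(1-\delta^2)$ and
\[
ck\le2ce+c(k-2e)_+\le\frac e{1-\delta^2}+(k-2e)_+.
\]
Hence $R(\delta)$ never exceeds the right side of (\ref{clw}). It is strictly smaller unless both $k=2e$ and $\delta=1/2$.

The bound of \cite{CLW} is described there as sharp. The statement in question (Theorem 3.2 of the arXiv version) asserts that some sparse signal is not recovered, without stating how that signal's support overlaps $T$. For prescribed $k$, $u$ and $e$, the comparison above shows that the bound is in general not sharp.

Table \ref{tab} gives the numbers for $u=e=0.02s$, the proportion used in the comparisons of \cite{VL}.

\begin{table}[h]
\centering
\caption{Admissible bounds on $\delta_r$ for $k=s=100$ and $u=e=2$, to three decimals. By (\ref{gap}), $\delta_r^*$ is within $0.0008$ of the best possible.}
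\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Order $r$ & 50 & 100 & 102 & 104 & 120\\ \hline
Vaswani and Lu \cite{VL} & -- & -- & -- & 0.200 & 0.200\\
Jacques \cite{J} & -- & -- & -- & 0.414 & 0.414\\
Chen, Li and Wu, (\ref{clw}) & -- & -- & 0.577 & 0.707 & 0.913\\
Projection, (\ref{proj}) & -- & -- & 0.333 & 0.707 & 0.949\\ \hline
Corollary \ref{cor} & 0.316 & 0.859 & 0.876 & 0.891 & 0.954\\ \hline
\end{tabular}
\end{table}

\begin{remark}
The full hypothesis of \cite[Theorem 1]{VL} also involves the restricted orthogonality constants $\theta_{\cdot,\cdot}$ of \cite{CT}, and we do not claim that it implies (\ref{cond}). That form can already be weakened by known results. The bound $\delta_u+\theta_{u,u}<1$ suffices for $\ell_1$ recovery of $u$-sparse vectors \cite{CZ13}. By the estimates in the proof of \cite[Lemma 2]{VL}, passing from $A$ to $\tilde A$ raises each of these two constants by at most $\theta_{u,k}^2/(1-\delta_k)$. So, in the notation of \cite{VL}, the requirement $a_k(2u,u)+a_k(u,u)<1$ can be replaced by $a_k(u,u)<1$.
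\end{remark}

\subsection{Robustness to noise}

Now let $x\in\re^n$ be arbitrary, and let $u$ be any integer with $1\le u\le n-k$. Denote by $\sigma$ the $\ell_1$ distance from $x_{T^c}$ to the set of $u$-sparse vectors. Suppose that $\|y-Ax\|_2\le\epsilon$. As in \cite{J}, let $\hat x$ minimize $\|\beta_{T^c}\|_1$ subject to $\|y-A\beta\|_2\le\epsilon$.

\begin{theorem}[Stable Reconstruction]
\label{noise}
Assume that $\delta_r\le\delta$ and $r>R(\delta)$. Take $p$ and $\kappa$ from (\ref{params}), and put
\[
\Lambda=\sqrt{(1+\delta)(2+u/r)},\qquad
\lambda=\sqrt{(1+\delta)(1-c\max\{1,k/r\})},\qquad
C=\frac{2(2p-c)\Lambda}{(p-c)(1+\delta)}.
\]
Then $\kappa<1$, $\lambda>0$, and
\[
\|\hat x-x\|_2\le\frac{3(1+\Lambda/\lambda)}{1-\kappa}\left(C\epsilon+\frac{2\sigma}{\sqrt u}\right)+\frac{2\epsilon}\lambda.
\]
\end{theorem}

\section{Extension to Weighted Minimization}
\label{sec:ext}

If the support estimate is unreliable, one may prefer to penalize it lightly. Fix weights $\omega_j\ge0$ and an exponent $0<q\le1$, and consider
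\begin{equation}
\min_\beta\sum_j\omega_j|\beta_j|^q\quad\text{subject to}\quad A\beta=y.
\label{wq}
\end{equation}
For equal weights, sharp bounds on $\delta_{2s}$ were studied in \cite{DG,ZL19}. We treat all weights and orders together, at the price of a slightly wider gap than in Sec.~\ref{sec:exact}.

\subsection{Arbitrary weights}

Let $\psi(t)=ct$ for $0\le t\le1$, and $\psi(t)=1-(1-c)t^2$ for $t\ge1$. For a set $N\subseteq[1,n]$, define
\[
\mathcal C=\Bigl\{a\in[0,\infty)^n:\ \sum_{j\notin N}\omega_ja_j^q\le\sum_{j\in N}\omega_ja_j^q\Bigr\},\qquad
R_\omega(\delta)=\max_{a\in\mathcal C}\sum_j\psi(a_j).
\]
The maximum exists because $\mathcal C$ is closed and contains zero, while $\psi$ is continuous, is bounded above and tends to $-\infty$.

\begin{theorem}[Weighted Reconstruction]
\label{weighted}
Let $0<\delta<1$.
\begin{enumerate}
\item If $\delta_r\le\delta$ and $r\ge R_\omega(\delta)+1$, then every $x$ supported on $N$ is the unique solution of (\ref{wq}) with $y=Ax$.
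\item If $r\le R_\omega(\delta)-1/4$, then this conclusion fails for some $(n-1)\times n$ matrix with $\delta_r\le\delta$.
\end{enumerate}
\end{theorem}

Thus matrices with a one-dimensional kernel are the worst case for all of these problems, up to $5/4$ in the order.

\subsection{A single weight on $T$}

In the setting of \cite{FMSY,CLW}, the maximum has a closed form. For $-1\le t\le1$, let
\[
f(t)=\begin{cases}c(1+t),&t\le(1-\delta)/\delta,\\ 1+t^2\delta^2/(1-\delta^2),&t\ge(1-\delta)/\delta.\end{cases}
\]

\begin{corollary}
\label{single}
Let $q=1$. Let $\omega_j=\omega\in[0,1]$ on $T$ and $\omega_j=1$ outside $T$. Then
\begin{equation}
R_\omega(\delta)\le uf(1)+(k-e)f(\omega)+ef(-\omega).
\label{closed}
\end{equation}
Equality holds if $e\le s$ and $n$ is large enough.
\end{corollary}

The right side of (\ref{closed}) equals $R(\delta)$ at $\omega=0$. At $\omega=1$ it equals $\phi s$, which corresponds to (\ref{cs}). It is convex in $\omega$, with slope $c(k-2e)$ at zero and slope $c\bigl((k-e)a_*-e\bigr)$ at one, where $a_*$ is as in Theorem \ref{sharp}. So the choice $\omega=0$ made by modified-CS minimizes it whenever at least half of $T$ is correct. Moreover, some $\omega<1$ gives a smaller value than $\omega=1$ exactly when $e/k<\max\{1/2,\delta\}$. For $\delta>1/2$, a support estimate can therefore improve the guarantee even if its accuracy is below the $50\%$ required in \cite{FMSY,CLW}.

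\section{Conclusions and Future Directions}
\label{sec:concl}

We showed that $\delta_r\le\delta$ guarantees exact and stable reconstruction by modified-CS once $r>ck+\phi u$. For $\delta\le1/2$ this is the exact threshold. For $\delta>1/2$ it is exact when $u\delta/(1-\delta)$ is an integer, and otherwise it is within $1/(12u)$ of the exact threshold. We have not closed this last gap, nor the gap of $5/4$ for general weights.

Our counterexamples have $n-1$ rows. They show what can be deduced from $\delta_r$ alone, and do not bound the number of random measurements that is needed. It would be useful to know whether the thresholds change when $m/n$ is prescribed, and whether the fractional treatment of $T$ also improves the guarantees for greedy methods.

\appendix

\subsection{Proof of Proposition \ref{prop}}

Let $z$ be $t$-sparse and $\alpha=\min\{1,r/t\}$. Apply Lemma \ref{frac} with $d_j=z_j/\alpha$, and with $\xi_j=\alpha$ on the support of $z$ and $\xi_j=0$ elsewhere. This gives $Q(z)\le(c/\alpha)\|z\|_2^2$, which is (\ref{lower}). If $\beta$ solves (\ref{l0}), then $\beta-x$ is a $(k+2u)$-sparse null vector. When $r>c(k+2u)$, it is zero by (\ref{lower}). $\blacksquare$

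\subsection{Proof of Theorem \ref{main}}

Take $p$ and $b$ from (\ref{params}), and let $b_0=c^2u/(4(p-c))$. If $\delta\le1/2$, then $p=3c/2$ and $b_0=cu/2$. If $\delta\ge1/2$, then $p=1$ and $b_0=u\delta^2/(1-\delta^2)$. In both cases $pu+b_0=\phi u$, so (\ref{cond}) says that $r-ck-pu>b_0$.

We also have $r-1>b_0$. For $\delta\ge1/2$ this follows from $pu\ge1$. For $\delta\le1/2$ it follows from $r>2cu=4b_0$ and $r\ge2$. Hence $b>b_0>0$, and $\kappa=\sqrt{b_0/b}<1$.

Let $h\in\re^n$. Let $S\subseteq T^c$ have $u$ elements, let $W=(T\cup S)^c$, and let $L>0$ satisfy $L\ge\|h_W\|_1$. Set
\[
B=\{j\in W:|h_j|\ge L/b\},\qquad K=T,\qquad H=S\cup B,\qquad V=W\setminus B,\qquad\tau=\frac{cL}{2b}.
\]
Then $c|h_j|\le2\tau$ on $V$, and $\nu=b\|h_V\|_1/L$. Since $|B|\le b\|h_B\|_1/L$, we get
\begin{equation}
|B|+\nu\le b\le r-1.
\label{Bnu}
\end{equation}
Consequently $c|K|+p|H|+\nu\le ck+pu+b\le r$, and Lemma \ref{key} applies in case (ii). As $\tau^2\nu\le\tau^2b=(p-c)\kappa^2L^2/u$, it yields
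\begin{equation}
\|h_H\|_2^2\le\frac{\kappa^2L^2}u+\frac{\langle Ah,\ cAh_T+(2p-c)Ah_H\rangle}{(p-c)(1+\delta)}.
\label{master}
\end{equation}

Now let $h\in\ker A$ be nonzero, and take $S=\Delta$. Then $\|h_\Delta\|_1\le\sqrt u\,\|h_H\|_2\le\kappa L$. Letting $L$ decrease to $\|h_W\|_1$ gives
\[
\|h_\Delta\|_1\le\kappa\|h_W\|_1.
\]
If $h_W=0$, then $h$ is supported on $T$. This is impossible by (\ref{lower}), because $r>ck$. So $h_W\ne0$, and (\ref{nsp}) follows from $\kappa<1$. $\blacksquare$

\subsection{Proof of Theorem \ref{sharp}}

Let $a=l/u$, so that $a\ge1$. Let $h$ equal $a$ on $\Delta$, equal one on $T$ and on $l$ indices outside $T\cup\Delta$, and vanish elsewhere. Then
\[
c\|h\|_2^2-\sum_j(h_j^2-1)_+=ck+u\bigl(1+ca-(1-c)a^2\bigr).
\]
If $\delta\le1/2$, then $a=1$ and $\eta=0$, and this equals $R(\delta)$. If $\delta\ge1/2$, then $a_*=c/(2(1-c))$, and completing the square gives
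\[
1+ca-(1-c)a^2=\phi-(1-c)(a-a_*)^2.
\]
The value is then $R(\delta)-\eta$. Here $\eta\le1/(12u)$, because $1-c\le1/3$ and $|l-ua_*|\le1/2$.

In both cases Lemma \ref{rankone} provides a matrix with $\delta_r\le\delta$ and $Ah=0$. The vector $x=h_N$ has support $N$. The vector $x-h$ is a different feasible point of (\ref{l1}), and both have objective value $l$. $\blacksquare$

\subsection{Proof of Corollary \ref{cor}}

The function $R$ increases continuously and strictly from $0$ to $\infty$ on $(0,1)$, and $R(1/2)=\frac23(k+2u)$. For $r\le R(1/2)$, solving $c(k+2u)=r$ gives the first line of (\ref{star}). For $r\ge R(1/2)$ we have $r>u$, and the equation $R(\delta)=r$ becomes
\[
(r-u)t^2-2kt-(r-2k)=0,\qquad t=1/\delta.
\]
The left side equals $-u$ at $t=1$, so we need the larger root. This gives the second line of (\ref{star}). If $\delta_r<\delta_r^*$, apply Theorem \ref{main} with any $\delta$ strictly between the two. Substituting $r=k$, $k+u$ and $k+2u$ gives (\ref{ck})--(\ref{ck2u}).

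For the converse, Theorem \ref{sharp} applies at $\delta=\delta_r^*$ whenever $ua_*$ is an integer. The resulting matrix has $\delta_r=\delta_r^*$, since a smaller value would imply recovery. This covers $\delta_r^*\le1/2$. It also covers the stated cases of (\ref{ck}) and (\ref{cku}), where $ua_*$ equals $\sqrt{ku}-u$ and $\sqrt{ku}$ respectively. In general, if $\delta_r^*>1/2$, apply Theorem \ref{sharp} at the $\delta$ for which $R(\delta)=r+1/(12u)$. On $[1/2,1)$,
\[
\frac{dR}{d\delta}=\frac{2k}{(1+\delta)^2}+\frac{2\delta u}{(1-\delta^2)^2}\ge\frac{k+3u}2,
\]
which gives (\ref{gap}). $\blacksquare$

\subsection{Proof of Theorem \ref{noise}}

We showed above that $\kappa<1$, and $\lambda>0$ because $r>ck$. A $(u+r)$-sparse vector $z$ splits into at most $2+u/r$ disjointly supported $r$-sparse vectors. Hence $\|Az\|_2\le\Lambda\|z\|_2$ for such $z$.

Let $h=\hat x-x$, so that $\|Ah\|_2\le2\epsilon$. Let $S_0$ and $S$ index the $u$ entries in $T^c$ of largest magnitude of $x$ and of $h$, respectively. Optimality of $\hat x$ and the triangle inequality give $\|h_{T^c\setminus S_0}\|_1\le\|h_{S_0}\|_1+2\sigma$. This remains true when $S_0$ is replaced by $S$. With $W=(T\cup S)^c$, we obtain
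\[
\|h_W\|_1\le\sqrt u\,Y,\qquad\text{where } Y:=\|h_S\|_2+2\sigma/\sqrt u.
\]

Let $\tilde h$ minimize $\|A\tilde h\|_2$ among the vectors that agree with $h$ outside $T$. Then $\|A\tilde h\|_2\le2\epsilon$, and $A\tilde h$ is orthogonal to the columns indexed by $T$. If $Y>0$, apply (\ref{master}) to $\tilde h$ with $L=\sqrt u\,Y$. By (\ref{Bnu}) we have $|H|\le u+r$, and so
\[
\|h_H\|_2^2\le\kappa^2Y^2+C\epsilon\|h_H\|_2.
\]
Therefore $\|h_S\|_2\le\|h_H\|_2\le\kappa Y+C\epsilon$. This gives
\begin{equation}
Y\le\frac{C\epsilon+2\sigma/\sqrt u}{1-\kappa},
\label{Y}
\end{equation}
which also holds if $Y=0$.

Split $T^c$ into blocks $S_1=S,S_2,\dots$ of size $u$, the last possibly smaller, in decreasing order of $|h_j|$. Since $\|h_{S_{i+1}}\|_2\le\|h_{S_i}\|_1/\sqrt u$,
\[
\sum_{i\ge1}\|h_{S_i}\|_2\le\|h_S\|_2+\frac{\|h_S\|_1+\|h_W\|_1}{\sqrt u}\le3Y.
\]
Hence $\|h_{T^c}\|_2\le3Y$ and $\|Ah_{T^c}\|_2\le3\Lambda Y$. By (\ref{lower}), $\lambda\|h_T\|_2\le\|Ah_T\|_2\le2\epsilon+3\Lambda Y$. Add the bounds on $\|h_T\|_2$ and $\|h_{T^c}\|_2$, and use (\ref{Y}). $\blacksquare$

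\subsection{Proof of Theorem \ref{weighted}}

{\em Part 1.} Suppose that $x+h$ is feasible, with $h\ne0$, and has objective value at most that of $x$. The inequality $|x_j+h_j|^q\ge|x_j|^q-|h_j|^q$ shows that the vector $(|h_j|)_j$ lies in $\mathcal C$. Since $Ah=0$ and $\delta_r<1$, we have $\|h\|_0>r$.

Start with $H=\emptyset$, $V=[1,n]$ and $\tau$ very large. Lower $\tau$ continuously. Whenever it reaches a value $|h_j|>0$, transfer $j$ from $V$ to $H$, one index at a time. At every stage $|h_j|\ge\tau$ on $H$ and $|h_j|\le\tau$ on $V$. Consider the quantity $|H|+\nu$, where $\nu=c\|h_V\|_1/(2\tau)$. It starts near zero and ends at $\|h\|_0>r$. It increases continuously, apart from a jump of $1-c/2<1$ at each transfer. So at some stage it lies in $(r-1,r]$.

At that stage, Lemma \ref{key} with $K=\emptyset$ and $p=1$ gives $(1-c)\|h_H\|_2^2\le\tau^2\nu$. The vector with entries $a_j=|h_j|/\tau$ lies in $\mathcal C$, and
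\[
\sum_j\psi(a_j)=|H|-(1-c)\frac{\|h_H\|_2^2}{\tau^2}+2\nu\ge|H|+\nu>r-1.
\]
This contradicts $r\ge R_\omega(\delta)+1$.

{\em Part 2.} Let $a$ attain $R_\omega(\delta)$. Then $a_j\ge1$ on $N$, since raising a smaller coordinate in $N$ to one would keep $a$ in $\mathcal C$ and increase the sum. Round the set $\{j\notin N:a_j\le1\}$ in $[0,1]$. This leaves $\sum_j\psi(a_j)$ unchanged, because $\psi$ is linear on $[0,1]$. The function $-\sum_{j\notin N}\omega_ja_j^q$ is convex, so the rounding can be done without leaving $\mathcal C$.

We may thus assume that at most one coordinate of $a$ lies in $(0,1)$. Let $t$ be its value, or let $t=0$ if there is none. Then
\[
c\|a\|_2^2-\sum_j(a_j^2-1)_+=R_\omega(\delta)-ct(1-t)\ge R_\omega(\delta)-\tfrac14\ge r.
\]
Lemma \ref{rankone} gives a matrix with $\delta_r\le\delta$ and $Aa=0$. Take $x=a_N$. Then $-a_{N^c}$ is a different feasible point, and its objective value is no larger because $a\in\mathcal C$. $\blacksquare$

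\subsection{Proof of Corollary \ref{single}}

Maximizing separately over $[0,1]$ and $[1,\infty)$ shows that, for $-1\le t\le1$,
\[
f(t)=\max_{\alpha\ge0}\,\{\psi(\alpha)+ct\alpha\}.
\]
The maximum is attained at $\alpha=\max\{1,t\delta/(1-\delta)\}$. For $t=-1$ it equals zero and is attained at every $\alpha\in[0,1]$.

Put $t_j=\omega_j$ on $N$ and $t_j=-\omega_j$ outside $N$. A vector $a\ge0$ lies in $\mathcal C$ exactly when $\sum_jt_ja_j\ge0$. For such a vector,
\begin{equation}
\sum_j\psi(a_j)\le\sum_j\bigl(\psi(a_j)+ct_ja_j\bigr)\le\sum_jf(t_j).
\label{dual}
\end{equation}
The last sum is the right side of (\ref{closed}).

For equality, take $a_j=\max\{1,t_j\delta/(1-\delta)\}$ on $N\cup T$. Then $L:=\sum_{j\in N\cup T}t_ja_j\ge\omega(s-e)\ge0$. If $n\ge k+u+L$, the remaining coordinates can be chosen in $[0,1]$ with sum $L$. Then $\sum_jt_ja_j=0$, and both inequalities in (\ref{dual}) are equalities. $\blacksquare$

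\end{document}
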